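\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Deformation of Pure States in Rieffel's Quantization by Actions of $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\SP}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
Kaschek, Neumaier and Waldmann proved that each state of a $C^*$-algebra with an action of $\R^d$ lies on a continuous field of states of the Rieffel deformation. We show that for a pure state the field can be chosen to be pure at every value of $\hbar$, provided the algebra is separable or commutative. For general $C^*$-algebras this is false, and even in the separable case no rate of convergence as $\hbar \to 0$ can be guaranteed.
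\end{abstract}

\noindent\textbf{Keywords:} Rieffel deformation. Pure states. Primitive ideals. Continuous selections.

\noindent\textbf{MSC (2020):} 46L65, 46L30, 53D55, 81S25, 54C65.

\tableofcontents

\section{Introduction}

Strict deformation quantization joins a classical observable algebra to its quantum counterparts by a continuous field of $C^*$-algebras, with Planck's constant as the parameter. A large supply of such fields comes from Rieffel's construction \cite{Rieffel}. It turns any $C^*$-algebra $\A$ with an action of a symplectic vector space into a continuous field $\{\A(\hbar)\}$ with $\A(0) = \A$. The Moyal plane and the noncommutative tori arise in this way.

The corresponding notion for states is that of a continuous field of states \cite{Landsman}: a family of states $\omega_\hbar$ of $\A(\hbar)$ such that $\omega_\hbar(a(\hbar))$ is continuous in $\hbar$ for each continuous section $a$. Kaschek, Neumaier and Waldmann \cite[Thm.~5.4]{KNW} showed that every state $\omega$ of $\A$ lies on such a field, namely on $\omega \circ S_\hbar$, where $S_\hbar$ is the convolution with a Gaussian. Their maps were later identified with the quantization maps of cocycle deformations \cite{BNS,NT}, and Neshveyev \cite{Neshveyev} extended their complete positivity to a large class of kernels. On separable fields one can also produce continuous fields of states by convex selection, see Blanchard \cite{Blanchard}.

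None of these constructions preserves purity. Yet a point of phase space is a pure state, and one would like it to be the classical limit of vector states in irreducible representations. For particular quantizations this has been achieved with coherent states, see Landsman \cite{Landsman} and M\u{a}ntoiu, Purice and Richard \cite{MPR}. The difficulty in general is already visible for a point $\omega$ of the two-torus. For $\hbar > 0$ the state $\omega \circ S_\hbar$ has summable Fourier coefficients, so it is dominated by a multiple of the canonical trace. The von Neumann algebra of this trace has no minimal projections, and hence $\omega \circ S_\hbar$ is never pure. Moreover, a center appears at a dense set of values of $\hbar$, and a field of pure states has to be multiplicative on each of these centers.

In this paper we prove that \emph{every pure state of a separable or commutative $C^*$-algebra lies on a continuous field of pure states of the Rieffel deformation}, defined for all real $\hbar$ (Theorem~\ref{thm:main}). No unit is needed. In the separable unital case, mixtures of such fields reproduce the field $\omega \circ S_\hbar$ of an arbitrary state at any finite set of values of $\hbar$, so that the existence statement of \cite{KNW} is recovered. We also show that the theorem fails for general $C^*$-algebras, even near $\hbar = 0$, and that continuity cannot be strengthened to any rate of convergence (Theorem~\ref{thm:counter}).

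The proof treats $\hbar$ as a time. We represent all $\A(\hbar)$ on one Hilbert space by means of the quantum Wiener process of Cockroft and Hudson \cite{CH}. The centers belonging to different times then commute, much as the Casimir functions of a pencil of Poisson brackets do in bi-Hamiltonian mechanics \cite{Magri}. Conditioning on them, as in Belavkin's quantum filtering \cite{Belavkin}, gives a random path of ideals. We lift this path to pure states by a variant of Michael's selection theorem \cite{Michael}. For a single $C^*$-algebra, the connectivity of the pure state space was studied by Eilers \cite{Eilers} and, with selection methods, by Spiegel and Pflaum \cite{SP}.

The plan is the following. Section~\ref{sec:Fock} realizes $S_\hbar$ as a vacuum expectation and establishes a locality property of its generator. Section~\ref{sec:Ideals} deforms primitive ideals. Section~\ref{sec:Selection} contains the selection theorem, which holds for arbitrary separable unital continuous fields. The main result follows in Section~\ref{sec:Main}, and the counterexamples are given in Section~\ref{sec:Counter}.

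\section{The Operator $S$ on Fock Space}
\label{sec:Fock}

Let $\alpha$ be a strongly continuous action of $V = \R^{2n}$ on a $C^*$-algebra $\A$. We denote its generators by $\partial_i$ and the Fr\'echet algebra of smooth vectors by $\A^\infty$. In suitable coordinates the symplectic form is $\theta(u,v) = u \cdot Jv$ with an orthogonal skew-symmetric matrix $J$. Values of $\hbar$ will often be called $r$, $s$, $t$. The deformed product on $\A^\infty$ is the oscillatory integral
\begin{equation}
\label{eq:star}
a \star_t b = \frac{1}{(2\pi)^{2n}} \int_{V \times V} \alpha_{tJk/2}(a)\, \alpha_v(b)\, \E^{\I k \cdot v} \D k \D v, \qquad t \in \R.
\end{equation}
For $t > 0$ the substitution $u = tJk/2$ gives the formula used in \cite{KNW}. The same formula, with $V$ acting by translations, defines $\star_t$ for functions on $V$. The norm $\norm{a}_t$ is the norm of the operator $\alpha(a) \star_t \cdot$ on the pre-Hilbert module $\mathcal{S}(V,\A)$, where $\alpha(a)(v) = \alpha_v(a)$, and $\A(t)$ is the completion. We use the following results of Rieffel \cite[Chaps.~4, 5, 7, 8]{Rieffel}.
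\begin{itemize}
\item[(R1)] The action extends to a strongly continuous action on $\A(t)$ whose space of smooth vectors is $\A^\infty$. The identity of $\A^\infty$ identifies $(\A(s))(t)$ with $\A(s+t)$.
\item[(R2)] Each $\norm{\cdot}_t$ is continuous on $\A^\infty$, and $t \mapsto \norm{a}_t$ is continuous for $a \in \A^\infty$. Thus the constant sections generate a continuous field.
\item[(R3)] Equivariant $^*$-homomorphisms induce $^*$-homomorphisms of the deformed algebras. For an invariant closed ideal $\fI$, the algebra $\fI(t)$ is a closed ideal of $\A(t)$.
\end{itemize}
By (R2) and the Banach--Steinhaus theorem, the norms $\norm{\cdot}_t$ are equicontinuous on $\A^\infty$ for bounded $t$. Hence every continuous $\A^\infty$-valued function is a continuous section.

The operator $(1+|k|^2+|v|^2)^{-1}(1-\Delta_k-\Delta_v)$ fixes $\E^{\I k\cdot v}$. Repeated integration by parts with it turns \eqref{eq:star} into a finite sum of absolutely convergent integrals of terms $\alpha_{tJk/2}(\partial^\beta a)\,\alpha_v(\partial^\gamma b)$. Their scalar weights are polynomial in $t$ and decay in $(k,v)$ to any prescribed order. So $\star_t$ is jointly continuous in $(t,a,b)$, and we may differentiate under the integral. One more integration by parts in $v$ gives
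\begin{equation}
\label{eq:dstar}
\frac{\mathrm{d}}{\mathrm{d}t}\, a \star_t b = \frac{\I}{2} \sum_{i,j} J_{ij}\, \partial_i a \star_t \partial_j b
\qquad\text{in } \A^\infty.
\end{equation}

The operators of \cite{KNW} are $S_0 = \mathrm{id}$ and, for $t>0$,
\begin{equation}
S_t a = \int_V G_t(v)\, \alpha_v(a) \D v, \qquad G_t(v) = (\pi t)^{-n} \E^{-|v|^2/t}.
\end{equation}
They form a strongly continuous semigroup on $\A^\infty$ with generator $\frac14\Delta = \frac14\sum_i \partial_i^2$, see \cite[Lemma~2.3]{KNW}. For $t>0$ they map $\A$ into $\A^\infty$.

Until the end of Section~\ref{sec:Ideals} we assume that $\A$ is separable and unital, and representations are unital.

For $s<t$ let $\mathcal{K}_{s,t}$ be the symmetric Fock space over $L^2([s,t],\mathbb{C}^n)$, with vacuum $\Omega$. Its Weyl operators satisfy
\[
W(f)W(g) = \E^{-\I \operatorname{Im}\SP{f,g}} W(f+g), \qquad \SP{\Omega, W(f)\Omega} = \E^{-\norm{f}^2/2}.
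\]
The coherent vectors $W(f)\Omega$ are total, and they factorize under $\mathcal{K}_{r,t} = \mathcal{K}_{r,s}\otimes\mathcal{K}_{s,t}$. We identify $V$ with $\mathbb{C}^n$ so that $\SP{k,l} = k\cdot l + \I\, k\cdot Jl$, and put
\[
W_{s,t}(k) = W\bigl(2^{-1/2}\, k\, 1_{[s,t]}\bigr).
\]
For coherent vectors $\xi,\eta$, the function $k \mapsto \SP{\xi, W_{s,t}(k)\eta}$ is $\E^{-(t-s)|k|^2/4}$ times the exponential of an affine function. It therefore equals $\int w_{\xi,\eta}(v)\E^{\I k\cdot v}\D v$ for a unique Schwartz function $w_{\xi,\eta}$. In particular, $w_{\Omega,\Omega} = G_{t-s}$.

The next lemma is a version on Fock space of the known description of $S_t$ by the vacuum state \cite{BNS,Neshveyev}.

\begin{lemma}[Dilation of $S$]
\label{lem:Fock}
Let $s<t$ and let $\pi$ be a representation of $\A(s)$ on $H$. There is a unique representation $\pi^{s,t}$ of $\A(t)$ on $H\otimes\mathcal{K}_{s,t}$ with
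\begin{equation}
\label{eq:matrix}
\SP{x\otimes\xi,\ \pi^{s,t}(a)\, y\otimes\eta} = \int_V w_{\xi,\eta}(v) \SP{x,\pi(\alpha_v a) y}\D v
\end{equation}
for $a\in\A^\infty$, $x,y\in H$ and coherent $\xi,\eta$. It has the following properties.
\begin{enumerate}
\item If $q$ commutes with $\pi(\A(s))$, then $q\otimes 1$ commutes with $\pi^{s,t}(\A(t))$.
\item For $s<r<t$ we have $(\pi^{s,r})^{r,t} = \pi^{s,t}$.
\item $S_{t-s}$ extends to a unital completely positive map $\A(t)\to\A(s)$, and the compression of $\pi^{s,t}$ to $H\otimes\Omega$ is $\pi\circ S_{t-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the construction we may take $s=0$, by (R1). Tensoring Rieffel's module with $\pi$ gives a representation of $\A(t)$ on $H\otimes L^2(V)$. For $\xi,\eta\in\mathcal{S}(V)$ and smooth $F$ with bounded derivatives, the trace property of $\star_t$ \cite[Lemma~3.8]{Rieffel} gives
\[
\int_V \bar\xi\,(F\star_t\eta) = \int_V (\eta\star_t\bar\xi)\, F .
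\]
Apply this to $F=\alpha(a)$ and to $F=e_k$, where $e_k(v)=\E^{\I k\cdot v}$. We obtain \eqref{eq:matrix} for Schwartz vectors, with the unitaries $e_k\star_t\cdot$ in place of $W_{0,t}(k)$. These satisfy the same Weyl relations, since $e_k\star_t e_l = \E^{-\I t k\cdot Jl/2}e_{k+l}$.

Let $K\subseteq L^2(V)$ be the closure of $\mathcal{S}(V)\star_t G_t$, which is the closed span of the vectors $e_k\star_t G_t$. By associativity, $H\otimes K$ is invariant under $\A(t)$. We have $G_t\star_t G_t = (2\pi t)^{-n}G_t$, see \cite[Lemma~4.1]{KNW}. So the expectation of $e_k\star_t\cdot$ in the unit vector $(2\pi t)^{n/2}G_t$ is $\E^{-t|k|^2/4}$. This identifies $K$, together with its Weyl operators, with the Fock space over the constant functions on $[0,t]$. The coherent vectors become multiples of the Schwartz functions $e_k\star_t G_t$. Finally, $\mathcal{K}_{0,t}=K\otimes K'$, where $K'$ is the Fock space over the functions of mean zero. Here $W_{0,t}(k)$ acts on $K$ only, and coherent vectors factorize. Tensoring with the identity of $K'$ gives $\pi^{0,t}$.

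Uniqueness and the first property follow from \eqref{eq:matrix}. Since $W_{s,t}(k)=W_{s,r}(k)\otimes W_{r,t}(k)$, the function $w$ for $[s,t]$ is the convolution of those for $[s,r]$ and $[r,t]$. This gives the second property. For the third, take $\xi=\eta=\Omega$, first for a faithful $\pi$ and then for an arbitrary one.
\end{proof}

Replacing $J$ by $-J$ reverses the sign of $t$. Hence $S_{t-s}$ also extends to a positive map in the opposite direction, $\A(s)\to\A(t)$.

Fix a positive integer $T$ and let $\Gamma$ be the separable unital $C^*$-algebra of continuous sections over $[0,T]$. By \eqref{eq:dstar}, $\mathcal{D}=C^1([0,T],\A^\infty)$ is a dense $^*$-subalgebra. For $a\in\mathcal{D}$ we put $La=\dot a+\frac14\Delta a\in\Gamma$. Differentiating $r\mapsto S_{r-s}a(r)$ gives
\begin{equation}
\label{eq:Dynkin}
S_{t-s}a(t)-a(s)=\int_s^t S_{r-s}\bigl((La)(r)\bigr)\D r .
\end{equation}
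With the matrix $h=\frac12(1+\I J)$, equation \eqref{eq:dstar} yields
\begin{equation}
\label{eq:Leibniz}
L(ab)=(La)b+a(Lb)+\sum_{i,j}h_{ij}(\partial_i a)(\partial_j b),
\end{equation}
where all products are taken in $\Gamma$.

\begin{lemma}[Locality of $L$]
\label{lem:local}
Let $c,y\in\mathcal{D}$ with $c=c^*$, and let $0\le f\in C_c^\infty(\R)$. Let $I$ be the closed ideal of $\Gamma$ generated by $f(c)$, and put $a=yf(c)^3y^*$. Then there are self-adjoint $a_m\in\mathcal{D}$ and $a'\in I$ with $a_m\to a$ and $La_m\to a'$ in $\Gamma$.
\end{lemma}

\begin{proof}
Write $\partial b$ for the column with entries $\partial_i b$. By \eqref{eq:Leibniz},
\[
\Phi(b)=\begin{pmatrix} b & (\partial b)^{\mathsf T}h & Lb\\ 0 & b\,1_{2n} & \partial b\\ 0&0&b\end{pmatrix}
\]
defines a unital algebra homomorphism $\mathcal{D}\to M_{2n+2}(\Gamma)$. Let $\mathcal{E}$ be the closure of its range. We have $\Phi(c)=c\,1+N$ with $N$ strictly block upper triangular. The Dyson series of $\E^{\I\lambda\Phi(c)}$ in powers of $N$ ends after the second order, so $\norm{\E^{\I\lambda\Phi(c)}}=O(1+\lambda^2)$ for real $\lambda$. Writing $f(x)=\int\hat f(\lambda)\E^{\I\lambda x}\D\lambda$, we can thus define
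\[
B=\int_\R\hat f(\lambda)\,\E^{\I\lambda\Phi(c)}\D\lambda\in\mathcal{E}.
\]
Its diagonal entries are $f(c)$. Modulo $I$ it is strictly block upper triangular, so all entries of $B^3$ lie in $I$. Therefore $\Phi(y)B^3\Phi(y^*)\in\mathcal{E}$ has diagonal entries $a$ and an upper right entry $a'\in I$. Approximating this matrix by matrices $\Phi(a_m)$ gives $a_m\to a$ and $La_m\to a'$. Since $L$ commutes with the involution, we may pass to real parts.
\end{proof}

\section{Deformation of Primitive Ideals}
\label{sec:Ideals}

We write $\pi_\phi$ for the GNS representation of a state $\phi$, and regard states of the fibers $\A(t)$ as states of $\Gamma$. These are exactly the states of $\Gamma$ which restrict to a point evaluation on $C[0,T]$. A closed ideal lies in $\ker\pi_\phi$ if and only if $\phi$ vanishes on it.

Fix a pure state $\omega$ of $\A$ with GNS triple $(\pi,H,x)$. On $\mathcal{H}=H\otimes\mathcal{K}_{0,T}$ consider the vector $\Xi=x\otimes\Omega$ and the representations $j_t=\pi^{0,t}\otimes 1$ of $\A(t)$, where $\pi^{0,0}=\pi$. For a closed ideal $I\subseteq\A(t)$ let $p_{t,I}$ be the projection onto the closure of $j_t(I)\mathcal{H}$. It lies in the center of $j_t(\A(t))''$, and $p_{t,I\cap I'}=p_{t,I}\,p_{t,I'}$.

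\begin{lemma}
\label{lem:commute}
For $s\le t$ the projection $p_{s,I}$ commutes with $j_t(\A(t))$. Consequently, all the projections $p_{t,I}$ commute with each other.
\end{lemma}

\begin{proof}
We have $p_{s,I}=q\otimes1$, where $q$ commutes with $\pi^{0,s}(\A(s))$. Parts 1 and 2 of Lemma~\ref{lem:Fock} give the first claim. The second follows because $p_{t,I'}\in j_t(\A(t))''$.
\end{proof}

\begin{lemma}[Conditional states]
\label{lem:process}
On a filtered probability space satisfying the usual conditions there is an adapted process $(\psi_t)_{0\le t\le T}$, where $\psi_t$ is a state of $\A(t)$, with the following properties.
\begin{enumerate}
\item The paths are weak$^*$ right continuous with left limits in the state space of $\Gamma$, and $\Ex\,\psi_t=\omega\circ S_t$.
\item For $a\in\mathcal{D}$, the process $\psi_t(a)-\int_0^t\psi_r(La)\D r$ is a martingale.
\item Almost surely, $\ker\pi_{\psi_t}\subseteq\A(t)$ is prime for all rational $t$, and $\ker\pi_{\psi_0}=\ker\pi$.
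\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\mathbb{Q}\cap[0,T]$. The primitive ideal space of $\A(t)$ is second countable. So for $t\in D$ we can choose a countable family $\mathcal{I}_t$ of closed ideals, stable under finite intersections, such that each closed ideal is generated by the members it contains. By Lemma~\ref{lem:commute}, the projections $p_{t,I}$ with $t\in D$ and $I\in\mathcal{I}_t$ have a joint spectral measure $Q$ on a countable product of copies of $\{0,1\}$. Denote the coordinates by $\epsilon_{t,I}$, and put $\mathbb{P}=\SP{\Xi,Q(\cdot)\Xi}$. Let $\mathcal{F}_t$ be generated by the $\epsilon_{s,I}$ with $s\le t$.

For $t\in D$ and $A\in\mathcal{F}_t$, the projection $Q(A)$ commutes with $j_t(\A(t))$. Hence $\SP{\Xi,Q(A)j_t(\cdot)\Xi}$ is a positive functional of norm $\mathbb{P}(A)$. Taking Radon--Nikodym derivatives on a countable dense $^*$-subalgebra over $\mathbb{Q}[\I]$, we obtain an $\mathcal{F}_t$-measurable random state $\phi_t$ of $\A(t)$ with
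\begin{equation}
\label{eq:phi}
\Ex[1_A\,\phi_t(a)]=\SP{\Xi,Q(A)j_t(a)\Xi},\qquad A\in\mathcal{F}_t,\ a\in\A(t).
\end{equation}
In particular $\Ex\,\phi_t=\omega\circ S_t$. If $s\le t$ in $D$ and $A\in\mathcal{F}_s$, then $Q(A)$ acts on $H\otimes\mathcal{K}_{0,s}$ only. Parts 2 and 3 of Lemma~\ref{lem:Fock} therefore give
\begin{equation}
\label{eq:Markov}
\Ex[\phi_t(a)\mid\mathcal{F}_s]=\phi_s(S_{t-s}a).
\end{equation}

For self-adjoint $a\in\mathcal{D}$, equations \eqref{eq:Markov} and \eqref{eq:Dynkin} show that $\phi_t(a)+t\norm{La}$ is a bounded submartingale indexed by $D$. Apply Doob's regularization theorem to a countable dense set of such $a$. It follows that, outside one null set, $\phi$ has weak$^*$ one-sided limits along $D$ at every point. Define
\[
\psi_t=\lim_{D\ni r\downarrow t}\phi_r,\qquad \mathcal{G}_t=\bigcap_{D\ni r>t}\mathcal{F}_r\qquad(t<T),
\]
and $\psi_T=\phi_T$, $\mathcal{G}_T=\mathcal{F}_T$, with all null sets adjoined. Then $\psi$ is adapted to $\mathcal{G}$, and part 1 holds.

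Let $s<t$ be real and $b\in C([0,T],\A^\infty)$. Then $S_{t'-s'}b(t')\to S_{t-s}b(t)$ in $\A^\infty$ as $(s',t')\to(s,t)$. Passing to the limit from the right in \eqref{eq:Markov} gives
\[
\Ex[\psi_t(b)\mid\mathcal{G}_s]=\psi_s(S_{t-s}b(t)).
\]
Using this for $b=a$ and $b=La$, we deduce part 2 from \eqref{eq:Dynkin}.

Now let $t\in D$ and $I\in\mathcal{I}_t$. Inserting an approximate unit of $I$ into \eqref{eq:phi} shows that $\norm{\phi_t|_I}=\epsilon_{t,I}$ almost surely. By \eqref{eq:Markov} we also have $\Ex[\psi_t\mid\mathcal{F}_t]=\phi_t$, and thus
\[
\Ex\bigl[\,\norm{\psi_t|_I}\bigm|\mathcal{F}_t\bigr]=\epsilon_{t,I}.
\]
As $0\le\norm{\psi_t|_I}\le1$ and $\epsilon_{t,I}\in\{0,1\}$, this forces $\norm{\psi_t|_I}=\epsilon_{t,I}$ almost surely. Moreover, $\epsilon_{t,I\cap I'}=\epsilon_{t,I}\epsilon_{t,I'}$ almost surely. Consider a path on which all these countably many identities hold. If $\psi_t$ is nonzero on each of two closed ideals, it is nonzero on a member of $\mathcal{I}_t$ inside each of them, and hence on their intersection. So $\ker\pi_{\psi_t}$ is prime. Finally, $\pi$ is irreducible, so $p_{0,I}$ is $0$ for $I\subseteq\ker\pi$ and $1$ otherwise. This gives $\ker\pi_{\psi_0}=\ker\pi$ almost surely.
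\end{proof}

The paths of $\psi$ may jump. However, the locality of $L$ restricts where they can jump to.

\begin{lemma}[Jumps of $\psi$]
\label{lem:jump}
Almost surely,
\[
\norm{\pi_{\psi_t}(a)}\le\norm{\pi_{\psi_{t-}}(a)}\qquad\text{for all } t\in(0,T] \text{ and } a\in\Gamma .
\]
\end{lemma}

\begin{proof}
Let $c,f,y,I,a,a'$ be as in Lemma~\ref{lem:local}, and put $X_t=\psi_t(a)\ge0$. By Lemma~\ref{lem:process}, the process $M_t=X_t-\int_0^t\psi_r(a')\D r$ is a uniform limit of martingales, hence a bounded martingale. For the nonnegative semimartingale $X$, the Meyer--Tanaka formula \cite[Chap.~IV, Thm.~68]{Protter} reads
\begin{equation}
\label{eq:Tanaka}
\int_{(0,t]}1_{\{X_{r-}=0\}}\D X_r=\sum_{0<r\le t}1_{\{X_{r-}=0\}}X_r+\tfrac12\ell_t ,
\end{equation}
where the local time $\ell$ of $X$ at $0$ is increasing.

Let $\Theta_r$ be the indicator of the event that $\psi_{r-}$ vanishes on $I$. This event is $\{\psi_{r-}(e)=0\}$ for a strictly positive element $e$ of $I$, so $\Theta$ is predictable. If $\Theta_r=1$, then $X_{r-}=0$ and $\psi_{r-}(a')=0$. Integrate $\Theta$ against \eqref{eq:Tanaka} and use that $\psi_r=\psi_{r-}$ for all but countably many $r$. We get
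\[
\Ex\sum_{0<r\le T}\Theta_rX_r\le\Ex\int_{(0,T]}\Theta_r\D M_r+\Ex\int_0^T\Theta_r\,\psi_{r-}(a')\D r=0 .
\]
Thus, almost surely, $\psi_t(yf(c)^3y^*)=0$ at every time at which $\psi_{t-}$ vanishes on $I$. Letting $y$ run through a countable dense set, we find that almost surely, for all $t$,
\begin{equation}
\label{eq:implication}
\pi_{\psi_{t-}}(f(c))=0\quad\Longrightarrow\quad\pi_{\psi_t}(f(c))=0 .
\end{equation}
For rational $\lambda>0$ choose $f$ vanishing on $[-\lambda,\lambda]$ and strictly positive on the rest of the spectrum of $c$. Then \eqref{eq:implication} says that $\norm{\pi_{\psi_{t-}}(c)}\le\lambda$ implies $\norm{\pi_{\psi_t}(c)}\le\lambda$. Let $c\in\mathcal{D}$ run through a countable dense set of self-adjoint elements of $\Gamma$. The claim follows for all self-adjoint elements, and then in general by the $C^*$-identity.
\end{proof}

The next lemma is needed only to treat algebras without unit.

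\begin{lemma}
\label{lem:ideal}
Let $\fI\subseteq\A$ be an invariant closed ideal on which $\omega$ does not vanish. Almost surely, there is no $t$ for which $\psi_t$ vanishes on $\fI(t)$.
\end{lemma}

\begin{proof}
For $e\in\fI$ with $0\le e\le1$ put $a(t)=S_{3T-t}(1-e)$. Then $a\in\mathcal{D}$, $La=0$ and $1-a(t)\in\fI(t)$. The element $S_{3T-2t}(1-e)$ is positive in $\A$, and $S_t\colon\A\to\A(t)$ is positive. Hence $a(t)\ge0$ in $\A(t)$. So $\psi_t(a)$ is a nonnegative martingale, and it equals $1$ whenever $\psi_t$ vanishes on $\fI(t)$. By Doob's maximal inequality, the probability that this ever happens is at most
\[
\omega(a(0))=\int_V G_{3T}(v)\bigl(1-\omega(\alpha_v e)\bigr)\D v .
\]
Each $\omega\circ\alpha_v$ is pure and nonzero on $\fI$, so it has norm one there. The bound therefore tends to zero along a sequential approximate unit of $\fI$.
\end{proof}

\begin{theorem}[Deformation of $\ker\pi$]
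\label{thm:ideals}
Almost surely, the proper ideals $\fJ_t=\ker\pi_{\psi_t}\subseteq\A(t)$ are prime for rational $t$, satisfy $\fJ_0=\ker\pi$, and make
\begin{equation}
\label{eq:lsc}
t\longmapsto\norm{a(t)+\fJ_t}
\end{equation}
lower semicontinuous on $[0,T]$ for every $a\in\Gamma$.
\end{theorem}

\begin{proof}
Only the last claim remains. For $\lambda\ge0$ we have $\norm{\pi_\phi(a)}>\lambda$ if and only if $\phi(y^*a^*ay)>\lambda^2\phi(y^*y)$ for some $y\in\Gamma$. So $\phi\mapsto\norm{\pi_\phi(a)}$ is weak$^*$ lower semicontinuous. Hence the lower limit of \eqref{eq:lsc} at $t$ is at least $\norm{\pi_{\psi_t}(a)}$ from the right, and at least $\norm{\pi_{\psi_{t-}}(a)}$ from the left. Now apply Lemma~\ref{lem:jump}.
\end{proof}

\section{Selection of Pure States}
\label{sec:Selection}

Here $\Gamma$ may be the section algebra of any separable unital continuous field $\{\A(t)\}$ over $[0,T]$. We are given proper closed ideals $\fJ_t\subseteq\A(t)$ such that \eqref{eq:lsc} is lower semicontinuous for all $a\in\Gamma$, and such that $\fJ_t$ is prime for $t$ in a dense set $D$.

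The space $P$ of pure states of $\Gamma$ is Polish in the weak$^*$ topology \cite[4.3.2]{Pedersen}, and we fix a complete metric on it. The pure states of $\A(t)/\fJ_t$ form a nonempty closed subset $P_t\subseteq P$. A \emph{slice} is a set
\[
U_e=\{\phi\in P\mid\phi(e)>0\},\qquad e=e^*\in\Gamma .
\]
By Choquet's lemma \cite[Prop.~25.13]{Choquet}, the open half-spaces containing an extreme point of a compact convex set cut out a neighborhood base of that point. So the slices form a base for the topology of $P$.

\begin{lemma}
\label{lem:slices}
\leavevmode
\begin{enumerate}
\item For open $O\subseteq P$, the set of $t$ with $O\cap P_t\neq\emptyset$ is open.
\item For $t\in D$, the intersection of $P_t$ with any slice is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part we may take $O=U_e$. This slice meets $P_t$ exactly when the positive element $e+\norm{e}1$ has norm greater than $\norm{e}$ in $\A(t)/\fJ_t$. By lower semicontinuity this is an open condition.

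For $t\in D$ the quotient $\A(t)/\fJ_t$ is separable and prime, so it has a faithful irreducible representation \cite[4.3.6]{Pedersen}. The vector states of this representation are dense in $P_t$ \cite[3.4.1]{Dixmier}. It is thus enough to connect any two vector states of $U_e$ by vector states inside $U_e$. The rays in the span of the two vectors form a round two-sphere, on which the expectation of $e$ is an affine function. The part where this function is positive is a spherical cap, which is connected.
\end{proof}

Michael's theorem \cite{Michael} would require local connectedness of all the sets $P_t$. Over an interval, the information available on $D$ is enough.

\begin{theorem}[Pure selection]
\label{thm:selection}
Let $s<t$, and let $U$ be a slice which meets $P_r$ for all $r\in[s,t]$. Given $\phi\in U\cap P_s$ and $\phi'\in U\cap P_t$, there is a continuous map $\gamma\colon[s,t]\to U$ with $\gamma_s=\phi$, $\gamma_t=\phi'$ and $\gamma_r\in P_r$ for all $r$.
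\end{theorem}

\begin{proof}
Call any data $([s,t],U,\phi,\phi')$ as in the statement a \emph{link}. Given $\varepsilon>0$, let $\mathcal{U}$ consist of the slices of diameter less than $\varepsilon$ whose closure lies in $U$. These cover $U$. We claim that the link can be subdivided into finitely many links with slices in $\mathcal{U}$, in such a way that the outer states remain $\phi,\phi'$ and adjacent links share their state at the common endpoint.

By part 1 of Lemma~\ref{lem:slices} and compactness, there are points $s=r_0<\dots<r_k=t$, with $r_1,\dots,r_{k-1}\in D$, and slices $O_1,\dots,O_k\in\mathcal{U}$ such that $\phi\in O_1$, $\phi'\in O_k$, and $O_j$ meets $P_r$ for all $r\in[r_{j-1},r_j]$.

Fix $0<j<k$. The set $U\cap P_{r_j}$ is connected, is covered by $\mathcal{U}$, and meets both $O_j$ and $O_{j+1}$. So there are $O_j=Y_0,Y_1,\dots,Y_l=O_{j+1}$ in $\mathcal{U}$, with $l\ge1$, such that each $Y_{i-1}\cap Y_i$ meets $P_{r_j}$. By part 1 of the lemma, these intersections meet $P_r$ for all $r$ in some interval $[r_j,r_j+\delta]$ with $r_j+\delta<r_{j+1}$. Choose $r_j=u_1<\dots<u_l$ in this interval, and at $u_i$ choose a state in $Y_{i-1}\cap Y_i\cap P_{u_i}$. Use the slice $O_j$ up to $u_1$, the slice $Y_i$ on $[u_i,u_{i+1}]$, and $O_{j+1}$ from $u_l$ on. Doing this for each $j$ proves the claim.

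Now subdivide repeatedly, with $\varepsilon=2^{-m}$ at stage $m$. If $r$ is an endpoint of a link at some stage, let $\gamma_r$ be the state attached to it, which does not change later. Any other $r$ lies in exactly one link of each stage. The closures of the corresponding slices decrease, meet the closed set $P_r$, and have diameters tending to zero. Let $\gamma_r\in P_r$ be their unique common point. On the interval of any link of stage $m$, the map $\gamma$ takes its values in the closure of the slice of that link. This closure lies in $U$ and has diameter at most $2^{-m}$. Hence $\gamma$ is continuous.
\end{proof}

\begin{remark}
A general separable continuous field need not have any continuous field of pure states, so Section~\ref{sec:Ideals} cannot be bypassed. Let $\chi_m$ be $1$ on $(0,\frac1{m+1}]$, $0$ on $[\frac1m,1]$, and affine in between. Let $Y\subseteq[0,1]\times\R/\mathbb{Z}$ consist of the whole circle over $0$ and the curves
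\[
t\longmapsto\frac1t+\sum_{m\ge1}\epsilon_m2^{-m}\chi_m(t),\qquad t>0,\quad\epsilon_m\in\{0,1\}.
\]
The fibers of $Y$ vary continuously in the Hausdorff metric, so $C(Y)$ is a continuous field. The curves branch as $t$ decreases but never meet again. A continuous section has to follow one of them, and then it has no limit at $0$.
\end{remark}

\section{Continuous Fields of Pure States}
\label{sec:Main}

We return to the Rieffel deformation and drop the assumptions made in Section~\ref{sec:Fock}.

\begin{theorem}[Pure deformation of $\omega$]
\label{thm:main}
Let $\A$ be a separable or a commutative $C^*$-algebra, not necessarily unital, with a strongly continuous action of $V$. For every pure state $\omega$ of $\A$ there is a continuous field of states $\{\omega_\hbar\}_{\hbar\in\R}$ on $\{\A(\hbar)\}_{\hbar\in\R}$ such that $\omega_0=\omega$ and every $\omega_\hbar$ is pure.
\end{theorem}

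\begin{proof}
\emph{The separable case.} Adjoin a unit to $\A$ and extend $\omega$ to a pure state of the unitization. Apply Section~\ref{sec:Ideals} to it, with $\fI=\A$. Choose one path for which the conclusions of Lemma~\ref{lem:ideal} and Theorem~\ref{thm:ideals} hold. Let $e$ be a strictly positive element of the ideal of sections with values in the algebras $\A(t)$. A state in $P_t$ belongs to $U_e$ exactly when it is nonzero on $\A(t)$, and then it restricts to a pure state of $\A(t)$. Since $\A(t)\not\subseteq\fJ_t$, the slice $U_e$ meets every $P_t$. Since $\fJ_0=\ker\pi_\omega$, we have $\omega\in U_e\cap P_0$. Theorem~\ref{thm:selection} now gives the field over $[0,T]$. By (R1) we can start again from the pure state $\omega_T$ of $\A(T)$, and so cover $[0,\infty)$. Replacing $J$ by $-J$ covers $(-\infty,0]$.

\emph{The commutative case.} Let $V_\omega\subseteq V$ be the stabilizer of the character $\omega$. Let $\fC$ be the algebra of bounded uniformly continuous functions on $V/V_\omega$, and let $\B=C_0(V/V_\omega)$, a separable invariant ideal in it. The formula $\kappa(a)(v)=\omega(\alpha_va)$ defines an equivariant $^*$-homomorphism $\A\to\fC$. By the first case there is a continuous field $\gamma_t$ of pure states of $\B(t)$ such that $\gamma_0$ is the evaluation at $0$. Using (R3), let $\bar\gamma_t$ be the unique state of $\fC(t)$ extending $\gamma_t$, and put $\omega_t=\bar\gamma_t\circ\kappa$ on $\A(t)$. Then $\omega_0=\omega$.

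For $F\in\fC^\infty$ and self-adjoint $b\in\B^\infty$, the Cauchy--Schwarz inequality gives
\[
|\bar\gamma_t(F)-\gamma_t(b\star_tF)|^2\le\norm{F}_t^2\,\bigl(1-2\gamma_t(b)+\gamma_t(b\star_tb)\bigr).
\]
Both $\gamma_t(b\star_tF)$ and the right hand side are continuous in $t$. At any given $t$, the right hand side can be made arbitrarily small by the choice of $b$. So $\bar\gamma_t(F)$ is continuous. Thus $\omega_t$ is continuous on constant sections, and hence on all continuous sections.

It remains to prove purity. Fix $t$ and let $\rho$ be the GNS representation of $\bar\gamma_t$, which is irreducible on $\B(t)$. Let $b\in\B^\infty$ be real. The algebra $\kappa(\A)$ separates the points of $V/V_\omega$ and vanishes at none of them. By the Stone--Weierstrass theorem and truncation, there is a bounded sequence $a_m\in\A$ with $\kappa(a_m)\to b$ locally uniformly. For fixed $r>0$, the functions $F_m=\kappa(S_ra_m)$ are bounded in $\fC^\infty$ and converge to $S_rb$ locally uniformly with all derivatives.

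Let $c\in\B^\infty$. All derivatives of $c$ vanish at infinity. So dominated convergence in the absolutely convergent form of \eqref{eq:star} gives $F_m\star_tc\to(S_rb)\star_tc$ in $\B^\infty$. Since $\norm{F_m}_t$ is bounded, $\rho(F_m)\to\rho(S_rb)$ strongly. Letting $r\to0$, we see that the strong closure of $\rho(\kappa(\A^\infty))$ contains $\rho(\B(t))$. Hence $\rho\circ\kappa$ is a nonzero irreducible representation of $\A(t)$, and $\omega_t$ is one of its vector states.
\end{proof}

For separable $\A$ the theorem applies to every fiber $\A(\hbar_0)$, by (R1). So every pure quantum state is also joined to a pure state of $\A$ by a continuous field of pure states. Mixed states are obtained by superposition.

\begin{corollary}
\label{cor:mixture}
Let $\A$ be separable and unital, let $\omega$ be any state of $\A$, and let $\Lambda\subseteq[0,T]$ be finite. There is a Borel probability measure $\mu$ on the space of continuous fields of pure states over $[0,T]$ such that
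\begin{equation}
\label{eq:mixture}
\omega\circ S_\hbar=\int\gamma_\hbar\D\mu(\gamma)\qquad\text{for all }\hbar\in\Lambda .
\end{equation}
\end{corollary}

\begin{proof}
The continuous fields of pure states form a closed subspace of the Polish space $C([0,T],P)$. Let $\mathcal{B}$ be the set of all tuples $(\int\gamma_t\D\mu)_{t\in\Lambda}$. It is a continuous image of the Polish space of probability measures $\mu$. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, one can choose $\mu$ as a universally measurable function of the tuple. Integrating this choice shows that $\mathcal{B}$ contains the barycenter of every probability measure concentrated on $\mathcal{B}$.

Let $\omega$ be pure, and fix a path of $\psi$ as in Theorem~\ref{thm:ideals}. Applying Theorem~\ref{thm:selection} with $U=P$ between consecutive points of $\Lambda\cup\{0,T\}$ gives $\prod_{t\in\Lambda}P_t\subseteq\mathcal{B}$. By Choquet's theorem, $\psi_t$ is the barycenter of a probability measure on $P_t$. The product of these measures shows that $(\psi_t)_{t\in\Lambda}\in\mathcal{B}$. Taking the expectation, we get $(\omega\circ S_t)_{t\in\Lambda}\in\mathcal{B}$. A general $\omega$ is a barycenter of pure states, so the same holds for it.
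\end{proof}

\begin{remark}
The right hand side of \eqref{eq:mixture} is a continuous field of states, by dominated convergence. The case $\Lambda=\{0\}$ thus gives a deformation of an arbitrary state. We do not know whether a single $\mu$ can satisfy \eqref{eq:mixture} for all $\hbar\in[0,T]$.
\end{remark}

\section{Non-Separable Algebras and Rates of Convergence}
\label{sec:Counter}

The field $\omega\circ S_\hbar$ exists for every $C^*$-algebra and has an asymptotic expansion in $\hbar$ on $\A^\infty$, see \cite[Cor.~3.4]{KNW}. We finish by showing that, in general, neither feature is compatible with purity.

For $p\ge1$ put $\hbar_p=\E^{-p}$ and $l_p=2^{p+3}$. Let $X=\prod_p\R/l_p\mathbb{Z}$, with its Haar probability measure, and define
\[
\tau_s(x)=(x_p+s)_p,\qquad R(x)=(x_p-\hbar_p)_p .
\]
Let $C_0=C(X)$, and let $C_1$ be the algebra of all $f\in L^\infty(X)$ for which $s\mapsto f\circ\tau_s$ is norm continuous. Form the crossed products $\A_i=C_i\rtimes\mathbb{Z}$, with a unitary $u$ satisfying $ufu^*=f\circ R$. The algebra $\A_0$ is separable. We let $V=\R^2$, with $J(k_1,k_2)=(k_2,-k_1)$, act on both algebras by
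\[
\alpha_{(s,y)}(fu^m)=\E^{\I my}(f\circ\tau_s)\,u^m .
\]
Since $\E$ is transcendental, the numbers $1,\hbar_1/l_1,\hbar_2/l_2,\dots$ are rationally independent. So $R$ is ergodic, and both algebras act irreducibly on $L^2(X)$ by multiplication operators and $u\xi=\xi\circ R$. The constant function $1$ therefore defines a state $\omega(fu^m)=\int_Xf$ which is pure on both.

\begin{theorem}[Limits of Theorem~\ref{thm:main}]
\label{thm:counter}
\leavevmode
\begin{enumerate}
\item For every sequence of pure states $\omega_p$ of $\A_1(\hbar_p)$ there is an $f\in\A_1^\infty$ with $\omega(f)\le\frac12$ and $\omega_p(f)\ge1$ for all $p$. In particular, the pure state $\omega$ of $\A_1$ lies on no continuous field of pure states over any interval $[0,\varepsilon)$.
\item For every sequence of pure states $\omega_p$ of $\A_0(\hbar_p)$ and every sequence $0<\varepsilon_p\to0$ there is an $a\in\A_0^\infty$ such that $|\omega_p(a)-\omega(a)|/\varepsilon_p$ is unbounded.
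\end{enumerate}
\end{theorem}

\begin{proof}
Smooth elements of $C_i$ are fixed by the second coordinate of $V$, so \eqref{eq:star} gives $f\star_tg=fg$ for them. Put $\lambda_p=2\pi/l_p$ and $z_p(x)=\E^{\I\lambda_px_p}$. Then $\alpha_v(z_p)=\E^{\I k\cdot v}z_p$ with $k=(\lambda_p,0)$, and \eqref{eq:star} gives
\[
z_p\star_ta=z_p\,\alpha_{tJk/2}(a),\qquad a\star_tz_p=\alpha_{-tJk/2}(a)\,z_p .
\]
For $a=fu^m$ the right hand sides are $\E^{-\I m\lambda_pt/2}z_pa$ and $\E^{\I m\lambda_p(t/2-\hbar_p)}z_pa$. They agree at $t=\hbar_p$, and by density this holds for all $a$. So $z_p$ is a central unitary in $\A_i(\hbar_p)$. A pure state is multiplicative on the center. Hence in both parts there is a point $y_p\in\R/l_p\mathbb{Z}$ with
\begin{equation}
\label{eq:character}
\omega_p(z_p^m)=\E^{\I m\lambda_py_p},\qquad m\in\mathbb{Z}.
\end{equation}

For the first part, let $E$ be the set of $x\in X$ with $\operatorname{dist}(x_p,y_p)\le2$ for some $p$. Its measure is at most $\sum_p4/l_p=\frac12$. Take a smooth probability density $\chi$ supported in $[-1,1]$ and put
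\[
f(x)=\int_\R\chi(s)\,1_E(\tau_sx)\D s .
\]
This is a smooth element of $C_1$ with $\omega(f)\le\frac12$, and $f(x)=1$ whenever $\operatorname{dist}(x_p,y_p)\le1$ for some $p$. Let $f_p$ be a smooth function of $x_p$ with values in $[0,1]$, equal to $1$ at $y_p$ and supported within distance $1$ of $y_p$. Its Fourier series converges in $\A_1^\infty$, so $\omega_p(f_p)=1$ by \eqref{eq:character}. Moreover $f\ge f_p$ pointwise. For $\delta>0$ the function $g=(f-f_p+\delta)^{1/2}$ is a smooth element of $C_1$, and $f-f_p+\delta=g\star_{\hbar_p}g$. Letting $\delta\to0$ gives $\omega_p(f)\ge\omega_p(f_p)=1$.

If the second part were false, the functionals $(\omega_p-\omega)/\varepsilon_p$ would be equicontinuous on $\A_0^\infty$, by the Banach--Steinhaus theorem. The sequence $z_p$ is bounded in $\A_0^\infty$ because $\lambda_p\le1$. We would get $\omega_p(z_p)-\omega(z_p)\to0$. But $\omega(z_p)=0$, whereas $|\omega_p(z_p)|=1$ by \eqref{eq:character}.
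\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Belavkin} V.~P. Belavkin, \emph{Quantum stochastic calculus and quantum nonlinear filtering}, J. Multivariate Anal. \textbf{42} (1992), 171--201.

\bibitem{BNS} J. Bhowmick, S. Neshveyev, A. Sangha, \emph{Deformation of operator algebras by Borel cocycles}, J. Funct. Anal. \textbf{265} (2013), 983--1001.

\bibitem{Blanchard} E. Blanchard, \emph{D\'eformations de $C^*$-alg\`ebres de Hopf}, Bull. Soc. Math. France \textbf{124} (1996), 141--215.

\bibitem{Choquet} G. Choquet, \emph{Lectures on Analysis, Vol.~II}, Benjamin, 1969.

\bibitem{CH} A.~M. Cockroft, R.~L. Hudson, \emph{Quantum mechanical Wiener processes}, J. Multivariate Anal. \textbf{7} (1977), 107--124.

\bibitem{Dixmier} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{Eilers} S. Eilers, \emph{Connectivity and components for $C^*$-algebras}, Math. Scand. \textbf{84} (1999), 119--136.

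\bibitem{KNW} D. Kaschek, N. Neumaier, S. Waldmann, \emph{Complete positivity of Rieffel's deformation quantization by actions of $\R^d$}, J. Noncommut. Geom. \textbf{3} (2009), 361--375; arXiv:0809.2206.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Landsman} N.~P. Landsman, \emph{Mathematical Topics Between Classical and Quantum Mechanics}, Springer, 1998.

\bibitem{Magri} F. Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem{MPR} M. M\u{a}ntoiu, R. Purice, S. Richard, \emph{Coherent states in the presence of a variable magnetic field}, arXiv:0911.2451.

\bibitem{Michael} E. Michael, \emph{Continuous selections II}, Ann. of Math. \textbf{64} (1956), 562--580.

\bibitem{Neshveyev} S. Neshveyev, \emph{Smooth crossed products of Rieffel's deformations}, Lett. Math. Phys. \textbf{104} (2014), 361--371; arXiv:1307.2016.

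\bibitem{NT} S. Neshveyev, L. Tuset, \emph{Deformation of $C^*$-algebras by cocycles on locally compact quantum groups}, Adv. Math. \textbf{254} (2014), 454--496.

\bibitem{Pedersen} G.~K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{Protter} P.~E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem{Rieffel} M.~A. Rieffel, \emph{Deformation quantization for actions of $\R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{SP} D.~D. Spiegel, M.~J. Pflaum, \emph{On the weak contractibility of the space of pure states}, arXiv:2402.03605.

\end{thebibliography}

\end{document}
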